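# Max-min skewed convolution by scanning two blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klein, Polak and Rohwedder proved that max-min skewed convolution can be computed in $O(n^{5/3}\log n)$ time. Their proof builds a data structure for threshold queries and runs binary searches on it. We give a direct algorithm that keeps two running maxima per output and then scans the two blocks they name. Its correctness follows from one exchange argument. It runs in $O(n^{5/3}\log^{1/3} n)$ time and linear space.

## 1. The problem and the result

The input consists of numbers $a_0,\dots,a_{n-1}$, numbers $b_0,\dots,b_{n-1}$, and arbitrary shifts $d_0,\dots,d_{2n-2}$, where $n\ge2$. Their **max-min skewed convolution** is

$$
c_k=\max_{\substack{i+j=k\\ 0\le i,j<n}}\ \min\{a_i,\ b_j+d_k\},\qquad k=0,\dots,2n-2 .
$$

(The definition in [KPR] also lists $k=2n-1$, for which the maximum is over the empty set.) We call $(i,j)$ a *pair for $k$* if $0\le i,j<n$ and $i+j=k$. Its *value* is $\min\{a_i,b_j+d_k\}$, and it is *optimal* if its value is $c_k$.

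**Previous results.**

- For $d=0$, Kosaraju [Kos] gave an $\widetilde O(n^{3/2})$ algorithm. See [FJX] for a recent account of this case.
- Bringmann, Fischer, Hermelin, Shabtay and Wellnitz [BFHSW] introduced the case $d_k=k$ and solved it in $\widetilde O(n^{7/4})$ time.
- Klein, Polak and Rohwedder [KPR, Theorem 1] obtained $O(n^{5/3}\log n)$ time for arbitrary $d$. This is the main theorem of their paper. To my knowledge, theirs is both the fastest and the simplest previous algorithm.

The problem arose from the scheduling problem $1\,||\,\sum p_jU_j$. Later algorithms for that problem either use skewed convolution as a black box [SS] or avoid it [FW]. They do not reprove the convolution theorem.

**What is new.** We give a simpler proof of [KPR, Theorem 1], which also yields a slightly stronger statement.

> **Theorem.** For arbitrary $a$, $b$ and $d$, the max-min skewed convolution, together with an optimal pair for every $k$, can be computed deterministically in $O(n^{5/3}\log^{1/3}n)$ time and $O(n)$ space.

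As in [KPR], arithmetic operations have unit cost. We only add and compare the input numbers, so they may be integers or reals.

Besides sorting, we use one textbook fact, which [KPR] also uses. For $X,Y\subseteq\{0,\dots,n-1\}$, the sumset $X+Y=\{x+y: x\in X,\ y\in Y\}$ can be listed in $O(n\log n)$ time and $O(n)$ space. To do so, multiply $\sum_{x\in X}z^x$ by $\sum_{y\in Y}z^y$ with the FFT and read off the nonzero coefficients [CLRS, Chapter 30].

## 2. Proof of the theorem

Let $m\le n$ be a block size, chosen below, and let $p=\lceil n/m\rceil$. Sort the indices $0,\dots,n-1$ by nondecreasing $a_i$, with ties in any order. Cut this list into consecutive nonempty blocks $A_1,\dots,A_p$ of at most $m$ indices each, and put $\alpha_s=\min_{i\in A_s}a_i$. Define blocks $B_1,\dots,B_p$ and minima $\beta_1,\dots,\beta_p$ from $b$ in the same way.

> **Algorithm.**
>
> 1. Set $S_k=T_k=1$ for every $k$.
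> 2. For all $s,t\in\{1,\dots,p\}$ and every $k\in A_s+B_t$:
>    - if $\alpha_s\le\beta_t+d_k$, set $S_k\leftarrow\max\{S_k,s\}$;
>    - otherwise, set $T_k\leftarrow\max\{T_k,t\}$.
> 3. For every $k$, try all pairs $(i,j)$ for $k$ with $i\in A_{S_k}$ or $j\in B_{T_k}$. Output the best pair and its value.

**Correctness.** Fix $k$, and let $S,T$ be the final values of $S_k,T_k$. We show that Step 3 tries an optimal pair.

Take any optimal pair $(i,j)$, say with $i\in A_s$ and $j\in B_t$. Step 2 processes the triple $(s,t,k)$, so $s\le S$ or $t\le T$. If $s=S$ or $t=T$, then Step 3 tries $(i,j)$ itself. Otherwise $s<S$ or $t<T$.

Suppose $s<S$. Then $S>1$, so the value $S$ was written in Step 2. Hence there is a $t'$ with $k\in A_S+B_{t'}$ and $\alpha_S\le\beta_{t'}+d_k$. Thus $A_S\times B_{t'}$ contains a pair for $k$, and Step 3 tries it. Its value is at least

$$
\min\{\alpha_S,\ \beta_{t'}+d_k\}\;=\;\alpha_S\;\ge\; a_i\;\ge\; c_k ,
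$$

where $\alpha_S\ge a_i$ because $i$ lies in an earlier block than $A_S$. So this pair is optimal.

If $t<T$, then in the same way Step 3 tries a pair in some $A_{s'}\times B_T$ with $\alpha_{s'}>\beta_T+d_k$. This pair is optimal because its value is at least

$$
\min\{\alpha_{s'},\ \beta_T+d_k\}\;=\;\beta_T+d_k\;\ge\; b_j+d_k\;\ge\; c_k .
$$

**Cost.** Sorting takes $O(n\log n)$ time. Step 2 lists $p^2\le 4n^2/m^2$ sumsets, each in $O(n\log n)$ time. Step 3 tries at most $2m$ pairs for each $k$, since either index of a pair determines the other. The total time is

$$
O\!\left(\frac{n^3\log n}{m^2}+nm\right),
$$

which is $O(n^{5/3}\log^{1/3}n)$ for $m=\lceil n^{2/3}(\log_2 n)^{1/3}\rceil\le n$. Each sumset is discarded after use, so the space is $O(n)$. ∎

## 3. Comparison with the previous proof

**What is borrowed.** Grouping entries by rank and balancing FFTs against direct scans goes back to Kosaraju [Kos]. Grouping both vectors and spending $p^2$ FFTs is due to [KPR], and it is the source of the exponent $5/3$ in both proofs. Splitting pairs according to which argument attains the minimum is also a known device; see [VWY] and [BFHSW, Section 5].

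**The new step.** We make that split using the *block minima* instead of the actual entries. For a given $k$, all pairs in $A_s\times B_t$ then fall on the same side, so the sumset $A_s+B_t$ is all we need to know about them. A pair may land on the side that does not attain its true minimum. The exchange argument shows that this is harmless: on each side, any pair in the highest occupied block is at least as good as every pair in a lower block. The two blocks to scan are therefore known without guessing $c_k$.

**What this removes.** In [KPR], the entries to scan depend on a guessed threshold $v$. Their proof [KPR, Section 2] has the following five parts.

| In [KPR] | Here |
|---|---|
| Scale and perturb the input to make its entries distinct, then undo this by rounding. | Not needed. |
| Define an $n\times n$ dominance matrix for each $k$, and prove that a suitable entry decides whether $c_k>v$. | There is no decision problem. |
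| Observe that the sorted matrices are monotone, and store a grid of entries from each, $\Theta(n^{5/3})$ entries in all. | Keep two running maxima per $k$. |
| Answer a query by locating two thresholds and a grid corner, showing that any witness missed by the corner lies in one of two strips, and scanning the strips. | Scan two blocks once, justified by the exchange argument. |
| Restrict $c_k$ to $2n$ candidate values and run two binary searches over them, with a query at each step. | Not needed. |

The better bounds come from these removals. Without the stored grids, the space is linear. Without the binary searches, the scans cost $O(n^2/p)$ instead of $O((n^2/p)\log n)$, which saves a factor of $\log^{2/3}n$ after balancing.
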